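# Noncommutative multiplication laws on multiplicity-free modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected complex reductive group and $\Gamma$ a finitely generated saturated monoid of dominant weights. The commutative equivariant products without zero divisors on $\bigoplus_{\lambda\in\Gamma}V(\lambda)$ are the affine spherical varieties with weight monoid $\Gamma$. We remove the assumption of commutativity. The associative products for which highest weight vectors commute are in natural bijection with the affine spherical varieties carrying an invariant Poisson bracket with the same property. Each is obtained by induction from a quantization of a spherical nilpotent orbit cover. Every other product is a cocycle twist of one of these, unless $-1$ occurs as a commutation factor. The proof rests on a local structure theorem which holds without saturation and for arbitrary commutation factors.

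## Introduction

The invariant Hilbert scheme of Alexeev and Brion [AB] and the invariant Quot scheme of Jansou [Ja2] both serve to find the multiplicative structures on a given representation of a reductive group $G$. The central case is that of a multiplicity-free module
$$V(\Gamma)=\bigoplus_{\lambda\in\Gamma}V(\lambda),$$
where $\Gamma$ is a finitely generated saturated monoid. Its commutative multiplication laws without zero divisors are the affine spherical varieties with weight monoid $\Gamma$, and these have been classified ([Lu], [Lo1], [BP], [ACF]).

For $\Gamma=\mathbb N\lambda$, Jansou determined the commutative deformations of the Cartan product [Ja1], and then those of the simplest modules over it [Ja2]. Already in this case there are important noncommutative laws: the Weyl algebra, and the quotient of $U(\mathfrak g)$ by the Joseph ideal [Jo1]. In higher rank, the enveloping algebra of the nilpotent Lie algebra $V\oplus\Lambda^2V$ is multiplicity-free under $\operatorname{GL}(V)$.

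The closest earlier results on such laws require additional structure. Vogan [Vo] asked for the completely prime Dixmier algebras, on which $\mathfrak g$ acts by inner derivations; see McGovern [McG], and Smith [Sm] for $\operatorname{SL}(2)$. Losev [Lo2] classified the filtered quantizations of a given conical symplectic singularity. Here we assume neither an inner action nor a filtration.

In the first part we prove a local structure theorem for multiplicity-free domains (Theorem 1.1). After inverting its highest weight vectors, such an algebra becomes the tensor product of a polynomial ring, a Weyl algebra, and a quantum torus with Euler operators. The main point is that an inner action of a suitable semisimple subalgebra of $\mathfrak g$ always exists. We deduce this from Kharchenko's theorem on differential identities [Kh]. We then decompose the algebra along Kostant's cascade of orthogonal roots, by the method of Joseph's preparation theorem [Jo2].

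In the second part we classify the laws (Theorem 2.1). As in [AB], we first ask that the algebra of highest weight vectors be $\mathbb C[\Gamma]$. We obtain a bijection on isomorphism classes
$$\{\text{associative laws on }V(\Gamma)\}\ \longleftrightarrow\ \{\text{Poisson laws on }V(\Gamma)\}.$$
The right-hand side belongs to commutative geometry: it consists of spherical varieties with an invariant bivector. The bijection is neither formal nor merely birational, and the brackets may be degenerate. The theorems of Brylinski and Kostant, Namikawa and Losev are applied to the fibres over the centre.

A law whose highest weight vectors do not commute is a cocycle twist of one of the preceding laws, provided that $-1$ is not a commutation factor. This proviso cannot be dropped (Remark 2.3). In the excluded case, and for non-saturated monoids, we obtain the local structure but not a classification.

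## 1. Local structure of multiplicity-free domains

### 1.1. Notation and statement of the theorem

We work over $\mathbb C$. Let $G$ be a connected reductive group, $B=TU$ a Borel subgroup, and $S$ the set of simple roots. A subset $I\subseteq S$ defines a parabolic subgroup $P_I=L_IU_I$. A prime denotes a derived group or Lie algebra. We choose root vectors $e_\beta$, with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$ for $\alpha\in S$. An element of a representation of a group $H$ is *$H$-finite* if its orbit spans a finite-dimensional space.

We treat two kinds of unital algebras together:

- *associative* algebras, where $[a,b]$ is the commutator;
- *Poisson* algebras, where $[a,b]$ is the Poisson bracket.

The words "centre", "commute" and "inner" refer to this bracket.

A *multiplicity-free domain* is an algebra $A$ of either kind, without zero divisors, with a rational action of $G$ by automorphisms such that
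$$A=\bigoplus_{\lambda\in\Gamma}A_\lambda,\qquad A_\lambda\simeq V(\lambda).$$
Let $f_\lambda\in A_\lambda$ be a highest weight vector. Then $\Gamma$ is a monoid, and we put $\Xi=\mathbb Z\Gamma$. In the associative case,
$$f_\lambda f_\nu=q(\lambda,\nu)f_\nu f_\lambda$$
for an alternating bicharacter $q$ of $\Xi$. In the Poisson case we always assume that $[f_\lambda,f_\nu]=0$, and we put $q=1$.

We call $A$ *untwisted* if $q=1$, and *spherical* if $\Gamma$ is finitely generated. A spherical algebra is *normal* if $\Gamma$ is saturated, that is, $\Gamma=\Xi\cap\mathbb Q_{\ge0}\Gamma$.

We shall see that the $f_\lambda$ can be inverted. Let $R$ be the resulting algebra, $Q$ its skew field of fractions, and $Z$ the centre of $Q$. The algebra $R_0=R^U=\bigoplus_{\lambda\in\Xi}\mathbb Cf_\lambda$ is a quantum torus.

**Theorem 1.1.** *Let $A$ be a spherical algebra.*

1. *We have $Z=\mathbb C(G/K)$ for a spherical subgroup $K$. Let $P_I=LU_I$ be the stabilizer of the open $B$-orbit of $G/K$.*
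2. *The Lie algebra $\mathfrak l'$ acts by inner derivations on the skew field of fractions of $A^{U_I}$.*
3. *There are pairwise orthogonal positive roots $\gamma_1,\dots,\gamma_r$ of $L$, lying in $\Xi$ and satisfying $q(\gamma_j,\cdot)=1$, such that*
$$R\simeq\mathbb C[U_I]\otimes W\otimes R_0[h_1,\dots,h_r].$$
*Here $[h_i,h_j]=0$ and $[h_j,f_\lambda]=\langle\lambda,\gamma_j^\vee\rangle f_\lambda$. The factor $W$ is a Weyl algebra, or the algebra of functions on a symplectic vector space in the Poisson case.*

### 1.2. Inverting the highest weight vectors

Let $A$ be a multiplicity-free domain. Let $P$ be the parabolic subgroup defined by the simple roots orthogonal to $\Gamma$. Call $\nu\in\Gamma$ *regular* if it is orthogonal to no other simple root. For such a $\nu$, put $x_\beta=(e_{-\beta}f_\nu)f_\nu^{-1}$, where $\beta$ runs over the roots of the unipotent radical of $P$.

**Lemma 1.2.**

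1. *Let $F\subseteq\Gamma$ be a submonoid containing a regular weight $\nu$. The nonzero multiples of the $f_\lambda$, $\lambda\in F$, form an Ore set. The localization $A_F$ has an $\mathbb N$-filtration with*
$$\operatorname{gr}A_F=\mathbb C[x_\beta]\otimes\bigoplus_{\lambda\in\Gamma+\mathbb ZF}\mathbb Cf_\lambda,$$
*where $\mathbb C[x_\beta]$ is a polynomial ring.*
2. *The algebra $R=A_\Gamma$ is a noetherian domain. It is the set of $B$-finite elements of $Q$.*
3. *If $q=1$, conjugation by $f_\lambda$ is locally unipotent on $R$.*

**Proof.** Give a vector of weight $\lambda-\eta$ in $A_\lambda$ a *depth* equal to the height of $\eta$. This defines an algebra filtration. Its associated graded algebra is $V(\Gamma)$ with the Cartan product, twisted by the cocycle of $A^U$.

Let $\ell$ and $\varrho$ be left and right multiplication by $f=f_\kappa$. On the $\lambda$-component of $\operatorname{gr}A$ we have $\ell=q(\kappa,\lambda)\varrho$. By induction on depth, each $a\in A$ is killed by a product of operators $\ell-q(\kappa,\lambda)\varrho$. Hence $f^na\in Af$ and $af^n\in fA$ for some $n$. This proves the Ore condition and (3).

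Localizing $\operatorname{gr}A$ amounts to restricting sections of line bundles on $G/P$ to the open cell, on which the $x_\beta$ are coordinates. This proves (1), and shows that $R$ is a noetherian domain.

Finally, let $M\subset Q$ be finite-dimensional and $B$-stable. The left ideal $\{a\in A: aM\subseteq A\}$ is nonzero and $B$-stable, so it contains some $f_\lambda$. Thus $M\subseteq R$. $\square$

In particular $Q^B=\mathbb C$. Let $\widehat A$ be the algebra of $G$-finite elements of $Q$. Every Borel subgroup acts rationally on it, so $G$ does too. It is a multiplicity-free domain with lattice $\Xi$. By (1), two nested multiplicity-free domains with the same lattice have the same algebra $R$.

### 1.3. The centre

The next lemma belongs to the theory of rational ideals of Moeglin, Rentschler and Vonessen; see [Lor].

**Lemma 1.3.** *We have $Z=\mathbb C(G/K)$ for a spherical subgroup $K$.*

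**Proof.** The coaction defines an automorphism of $A\otimes\mathbb C[G]$, and hence of its skew field of fractions. In the associative case the centre of that skew field is $Z'=\operatorname{Frac}(Z\otimes\mathbb C[G])$, because $Q\otimes_ZZ'$ is simple with centre $Z'$. Thus, for $z\in Z$, the map $g\mapsto gz$ is a rational function on $G$ with coefficients in $Z$. In the Poisson case this is clear.

So $Z$ is a union of finitely generated $G$-stable subfields on which $G$ acts birationally. Since $Z^G=\mathbb C$, the theorems of Weil and Rosenlicht show that each is the function field of a homogeneous space. Descending chains of closed subgroups stabilize, so $Z=\mathbb C(G/K)$. Finally, $K$ is spherical because $Z^B=\mathbb C$. $\square$

We recall the commutative local structure theorem ([BLV], [Kn]). Let $\Omega\subseteq G/K$ be the open $B$-orbit and $P_I=LU_I$ its stabilizer. Choose a $B$-eigensection $\sigma$ of a $G$-linearized line bundle which vanishes exactly off $\Omega$. Then
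$$\Omega\simeq U_I\times\Omega_0,$$
where $\Omega_0$ is an $L$-orbit on which $L'$ acts trivially. The corresponding subalgebra $\mathcal O=\mathbb C[U_I]$ of $\mathbb C[\Omega]$ is generated by the functions $\xi\sigma/\sigma$, $\xi\in\mathfrak g$. Moreover $\mathbb C[\Omega_0]=\mathbb C[\Xi_Z]$, where $\Xi_Z=\{\chi\in\Xi: f_\chi\in Z\}$.

The algebra $A^{U_I}$ is a multiplicity-free $L$-domain with monoid $\Gamma$. Its localization is $R^{U_I}$. Let $N$ be the algebra of $L$-finite elements of its skew field of fractions. An equivariant module over $\mathbb C[U_I]$ is free on its invariants, so
$$R=\mathcal O\otimes R^{U_I},\qquad \{P_I\text{-finite elements of }Q\}=\mathcal O\otimes N.\tag{1}$$
It follows that the centre of $\operatorname{Frac}(A^{U_I})$ is $\mathbb C(\Omega_0)$. The group $L'$ acts trivially on it.

### 1.4. Consequences of an inner action

Let $A$ be a multiplicity-free domain. Suppose that a semisimple ideal $\mathfrak g_0$ of $\mathfrak g$ acts on $Q$ by inner derivations. By Whitehead's lemma, the action is induced by a unique Lie homomorphism $\mu:\mathfrak g_0\to Q$. By uniqueness $\mu$ is equivariant, so its image lies in $R$.

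We construct by induction standard parabolic subgroups $M_jU_j$, ideals $\mathfrak m_j$ of $\operatorname{Lie}M_j$, and $M_j$-equivariant maps
$$\mu_j:\mathfrak m_j\longrightarrow R_j=R^{U_j}$$
such that $[\mu_j(x),a]=x\cdot a$ for $a\in R_j$. We start with $M_1=G$, $\mathfrak m_1=\mathfrak g_0$ and $\mu_1=\mu$.

Suppose that a simple ideal $\mathfrak a_j$ of $\mathfrak m_j$ acts nontrivially on $R_j$. Let $\gamma_j$ be its highest root. Then $\mu_j(e_{\gamma_j})$ is a nonzero $B$-eigenvector, which we take as $f_{\gamma_j}$.

Let $M_{j+1}\subset M_j$ be the Levi subgroup whose roots are those orthogonal to $\gamma_j$. The corresponding nilradical in $\operatorname{Lie}M_j$ is a Heisenberg algebra $V_j\oplus\mathbb Ce_{\gamma_j}$. Here $V_j$ is a sum of root spaces, with symplectic form $\omega_j$. We call
$$h_j=\mu_j(\gamma_j^\vee)\quad\text{and}\quad\mu_j(V_j)$$
the *$j$-th layer*.

The derivation $e_{\gamma_j}$ is locally nilpotent and sends $h_j$ to the unit $-2f_{\gamma_j}$. On its kernel, $V_j$ acts by commuting locally nilpotent derivations, with dual coordinates in $\mu_j(V_j)f_{\gamma_j}^{-1}$. Therefore $R_j$ is free over $R_{j+1}$, with basis the ordered monomials in the $j$-th layer.

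Let $\mathfrak m_{j+1}$ be the kernel of the character $\gamma_j$ on $\mathfrak m_j\cap\operatorname{Lie}M_{j+1}$. An element $x\in\mathfrak m_{j+1}$ acts symplectically on $V_j$. So there is a unique $\varphi_j(x)\in f_{\gamma_j}^{-1}\operatorname{Sym}^2\mu_j(V_j)$ having the same brackets with $\mu_j(V_j)$ as $\mu_j(x)$. We put
$$\mu_{j+1}(x)=\mu_j(x)-\varphi_j(x).\tag{2}$$
This element lies in $R_{j+1}$ and depends equivariantly on $x$. It induces the action of $x$, since $\varphi_j(x)$ commutes with $R_{j+1}$.

The construction stops after $r$ steps. Then $\mu_{r+1}$ vanishes on $\mathfrak m_{r+1}'$, and it maps the centre of $\mathfrak m_{r+1}$ into $R^B=\mathbb C$. Hence $\mathfrak m_{r+1}$ acts trivially on $R_{r+1}$.

**Proposition 1.4.** *The roots $\gamma_j$ lie in $\Xi$, are pairwise orthogonal, and satisfy $q(\gamma_j,\cdot)=1$. The $\mathfrak g_0$-component of any $\lambda\in\Xi$ is*
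$$\lambda_0=\tfrac12\sum_j\langle\lambda,\gamma_j^\vee\rangle\gamma_j,\tag{3}$$
*and it is fixed by $-w_0$. Different layers commute. For $\eta,\eta'\in V_j$ we have*
$$[h_j,\mu_j(\eta)]=\mu_j(\eta),\qquad [\mu_j(\eta),\mu_j(\eta')]=\omega_j(\eta,\eta')f_{\gamma_j},$$
$$[h_j,f_\lambda]=\langle\lambda,\gamma_j^\vee\rangle f_\lambda,\qquad[\mu_j(\eta),f_\lambda]=0.$$
*If $\mathfrak g_0=\mathfrak g'$, then $R_{r+1}=R_0$.*

**Proof.** The relations, and the equality $q(\gamma_j,\cdot)=1$, express that $\mu_j$ induces the action on $R_j$. Formula (3) holds because $\Xi$ vanishes on $\mathfrak t\cap\mathfrak m_{r+1}$, which is the common kernel of the $\gamma_j$ in $\mathfrak t\cap\mathfrak g_0$. The $\gamma_j$ belong to Kostant's cascade. The reflections in the roots of the cascade commute and have product $w_0$, so $w_0\gamma_j=-\gamma_j$. The last assertion holds because $M_{r+1}'$ then acts trivially on $R_{r+1}$. $\square$

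### 1.5. The action is inner

We use the following form of Kharchenko's theorem [Kh]. Let $A$ be a prime $\mathbb C$-algebra, with symmetric Martindale quotient ring $Q_s$ and extended centroid $Z$. Let $\delta_1,\dots,\delta_n$ be derivations of $A$ which are linearly independent over $Z$ modulo the inner derivations of $Q_s$. *Then the ordered monomials in the $\delta_i$, viewed as maps $A\to Q_s$, are linearly independent over $Q_s\otimes_ZQ_s^{\mathrm{op}}$.* For an Ore domain, $Q_s\subseteq Q$ and the extended centroid is the centre of $Q$.

**Proposition 1.5.** *Let $A$ be a spherical algebra such that $G'$ acts trivially on $Z$. Then $\mathfrak g'$ acts on $Q$ by inner derivations.*

**Proof in the Poisson case.** Let $G/H$ be the open orbit in $\operatorname{Spec}A$. The symplectic leaf through the base point corresponds to a Lie subalgebra $\mathfrak k\supseteq\mathfrak h$ and a $2$-cocycle $\omega$ on $\mathfrak k$, both $H$-invariant.

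Let $K_1$ be the algebraic group generated by $H$ and $\exp\mathfrak k$. Rational functions on $G/K_1$ are central, so $G'\subseteq K_1$. A linear Lie algebra and its algebraic hull have the same derived algebra. Hence $\mathfrak g'\subseteq\mathfrak k$.

By Whitehead's lemmas, there is a unique $p\in(\mathfrak g')^*$ with $\omega(x,y)=p([x,y])$ for $x\in\mathfrak g'$ and $y\in\mathfrak k$. It is $H$-invariant, and $gH\mapsto gp$ is a moment map up to sign. $\square$

**Proof in the associative case.** Here $Z=\operatorname{Frac}\mathbb C[\Xi_Z]$, and $\Xi_Z$ consists of characters of $G$. We may enlarge $A$ so that it contains $\mathbb C[\Xi_Z]$. It is then free over this ring.

Write $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak z$, where $\mathfrak z$ is the centre and $\mathfrak g_0$ is the sum of the simple ideals acting by inner derivations of $Q_s$. The elements of $Z\otimes\mathfrak g'$ which act by such derivations form an ideal, and this ideal is $Z\otimes\mathfrak g_0$. So Kharchenko's theorem applies to a basis of $\mathfrak g_1$.

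Assume that $\mathfrak g_1\ne0$. Let $G_0,G_1$ be the connected subgroups corresponding to $\mathfrak g_0,\mathfrak g_1$. Let $\mathfrak t_1=\mathfrak t\cap\mathfrak g_1$, and let $W_1$ be the Weyl group of $\mathfrak g_1$.

*Step 1: the lattice $\Xi_1=\Xi\cap\mathfrak t_1^*$ spans $\mathfrak t_1^*$.*

Otherwise, by (3), some $h+\zeta\in\mathfrak t_1\oplus\mathfrak z$ with $h\neq0$ vanishes on $\Xi$. The polynomial
$$\lambda\longmapsto\prod_{w\in W_1}\big(\langle w(\lambda+\rho)-\rho,h\rangle+\langle\lambda,\zeta\rangle\big)$$
then vanishes on $\Gamma$. By the Harish-Chandra isomorphism, it gives an operator $\sum_ku_k\zeta^k$ which kills $A$. Here $u_k\in U(\mathfrak g_1)$ has order at most $|W_1|-k$, and $u_0$ has order exactly $|W_1|$.

If $\zeta$ is independent of $\mathfrak g_1$ modulo inner derivations, this contradicts Kharchenko's theorem. If not, then $\zeta=\xi+\operatorname{ad}a$ with $\xi\in Z\otimes\mathfrak g_1$ and $a\in Q_s$. Since $\zeta$ commutes with $\mathfrak g_1$, the element $\xi$ is central, hence zero. Then $\sum_k(\operatorname{ad}a)^ku_k$ kills $A$, and its part of highest order is that of $u_0$. This is again a contradiction.

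*Step 2: an identity between invariant operators.*

By Kharchenko's theorem, the smash product
$$\mathcal S=(A\otimes_{\mathbb C[\Xi_Z]}A^{\mathrm{op}})\,\#\,U(\mathfrak g_1)$$
acts faithfully on $A$. Filter it by giving $A_\kappa\otimes A_{\kappa'}\otimes U(\mathfrak g_1)$ the degree $\langle\kappa+\kappa',2\rho^\vee\rangle$.

The algebra $\operatorname{gr}\mathcal S$ is built from twisted Cartan products. It is noetherian and graded by
$$\Lambda=(\Xi\times\Xi)/\{(\chi,-\chi):\chi\in\Xi_Z\}.$$
Its nonzero $\Lambda$-homogeneous elements are not zero divisors, so they form an Ore set.

The algebra $\mathcal T=\mathcal S^{G'}$ is noetherian, by the Reynolds operator. It is graded by the characters of $G$; we call this the *central degree*. An element $s$ of central degree $\chi$ acts by $f_\lambda\mapsto s(\lambda)f_{\lambda+\chi}$. Since $A$ is multiplicity-free, the scalars $s(\lambda)$ determine $s$.

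Let $\bar s,\bar t,\bar u\in(\operatorname{gr}\mathcal S)^{G'}$ be nonzero, $\Lambda$-homogeneous, and of the same central degree $\chi$. We claim that
$$\bar t\,\bar s^{-1}\bar u=\bar u\,\bar s^{-1}\bar t.\tag{4}$$
Lift them to $s,t,u\in\mathcal T$ of central degree $\chi$. Since $s$ is not a zero divisor, $\mathcal Ts$ is an essential left ideal. So there are $a\ne0,b,c$ in $\mathcal T$, all of one central degree, with $at=bs$ and $au=cs$. Thus
$$a(\lambda+\chi)t(\lambda)=b(\lambda+\chi)s(\lambda),\qquad a(\lambda+\chi)u(\lambda)=c(\lambda+\chi)s(\lambda).$$
Hence $y=bu-ct$ satisfies $y(\lambda)s(\lambda)=0$ for all $\lambda$. Every element of $\mathcal Ty\cap\mathcal Ts$ therefore acts by zero. As $\mathcal Ts$ is essential, $y=0$.

Taking leading terms in the three equalities gives $\bar a(\bar t\bar s^{-1}\bar u-\bar u\bar s^{-1}\bar t)=0$. The second factor is homogeneous, so it is zero or invertible. This proves (4).

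*Step 3: the identity fails.*

Consider the subalgebra
$$C=\bigoplus_{\kappa,\kappa'\in\Gamma,\ \kappa-\kappa'\in\mathfrak t_1^*}(A_\kappa\otimes A_{\kappa'})^{G_0}$$
of $\operatorname{gr}\mathcal S$. The indexing monoid is finitely generated and embeds in $\Lambda$. Its group contains $\Xi_1\times\Xi_1$. Every summand is nonzero, because $\kappa_0=\kappa_0'$ is self-dual by Proposition 1.4.

The algebra $C$ is a cocycle twist of $\mathbb C[Y]$, for an irreducible affine variety $Y$ on which $G_1$ acts diagonally. The rational functions with degrees in $\Xi_1\times\Xi_1$ have central degree zero. They generate the function field of
$$Y_1=G_1/H_1\times G_1/H_1,$$
where $H_1$ is the common kernel of the elements of $\Xi_1$ in $B\cap G_1$. By Step 1, general stabilizers of $G_1$ in $Y_1$ are finite.

The algebra of symbols of $\mathbb C[Y]\#U(\mathfrak g_1)$ is the Poisson algebra $\mathbb C[Y\times\mathfrak g_1^*]$. Let $s,t,u$ be nonzero $G_1$-invariant symbols of the same central degree, homogeneous for both $\Lambda$ and the order. Lift them by symmetrization and apply (4). In the untwisted algebra, (4) holds up to a scalar factor. Comparing symbols shows that this factor is $1$. Hence the Poisson bracket of $t/s$ and $u/s$ vanishes.

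General $G_1$-orbits in $Y\times\mathfrak g_1^*$ are closed. Indeed, for regular $p\in\mathfrak t_1^*$, the orbit of $(y,p)$ is closed whenever the orbit of $y$ under $T\cap G_1$ is closed. This holds for general $y$, since the weights of $\mathbb C[Y]$ are $W_1$-stable and therefore generate a cone which is a vector space.

Rational invariants are thus quotients of regular invariants. So the ratios $t/s$ generate the field of rational invariants of central degree zero, and $\mathbb C(Y_1\times\mathfrak g_1^*)^{G_1}$ is Poisson commutative.

Now restrict to a general orbit $G_1/F\subseteq Y_1$, where $F$ is finite. Above it lies the Poisson subvariety $T^*(G_1/F)$. Its quotient by $G_1$ is $\mathfrak g_1^*/F$, with the Lie–Poisson bracket up to sign. This bracket is nonzero, a contradiction. $\square$

### 1.6. Proof of the theorem and a first consequence

Assertion (1) of Theorem 1.1 is Lemma 1.3. Assertion (2) is Proposition 1.5, applied to the $L$-algebra $A^{U_I}$.

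For (3), apply Proposition 1.4 to $A^{U_I}$ and $\mathfrak l'$. Choose a Darboux basis $\eta_i,\eta_i'$ of each $V_j$. The elements $\mu_j(\eta_i)$ and $\mu_j(\eta'_i)f_{\gamma_j}^{-1}$ generate an algebra $W$ as in the statement, which commutes with $R_0$. After subtracting a quadratic element of $W$, each $h_j$ commutes with $W$. We conclude by formula (1). $\square$

**Corollary 1.6.** *The skew field of fractions of an untwisted associative spherical algebra is a Weyl skew field over a purely transcendental extension of $\mathbb C$.*

**Proof.** The common kernel of the $\gamma_j^\vee$ is a direct summand of $\Xi$, of corank $r$. So $R_0[h_1,\dots,h_r]$ is the tensor product of a Laurent polynomial ring and the ring of differential operators on an $r$-dimensional torus. $\square$

## 2. Classification of the multiplication laws

From now on, $\mu$, the $\gamma_j$ and the layers are those attached to $A^{U_I}$ and $\mathfrak l'$.

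A *tail* of $A$ is a weight $\lambda+\nu-\kappa$ such that $A_\kappa$ occurs in $A_\lambda A_\nu+[A_\lambda,A_\nu]$. A *degree function* is a linear form $v:\Xi\to\mathbb Q$ which is nonnegative on all tails. Equivalently, giving $A_\lambda$ the degree $v(\lambda)$ defines a filtration compatible with product and bracket.

The associated graded algebra is then a domain, as the depth filtration shows. So the degree is additive on products and extends to a $G$-invariant degree on $Q$, which $\mathfrak g$ does not raise. In particular, $A$ and $\widehat A$ have the same degree functions.

A *twist* of an associative algebra is obtained from a $G$-stable grading by an abelian group, by multiplying the product by a $2$-cocycle of that group.

**Theorem 2.1.**

1. *An associative spherical algebra with $-1\notin q(\Xi\times\Xi)$ is a twist of an untwisted one.*
2. *Let $A$ be a normal untwisted spherical algebra, associative (resp. Poisson). Then $G/K$ is quasi-affine and*
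$$\widehat A=\operatorname{Ind}_K^GE,$$
*where $E$ is a filtered quantization (resp. filtered Poisson deformation) of $\mathbb C[\widetilde O]$, for a spherical finite cover $\widetilde O$ of a nilpotent orbit of $L'$. The subalgebra $A\subseteq\widehat A$ consists of the elements of degree $\le0$ for finitely many degree functions.*
3. *Fix a finitely generated saturated monoid $\Gamma$. Replacing the quantization $E$ by the Poisson deformation with the same parameter defines a bijection $A\mapsto A^\flat$ between the $G$-isomorphism classes of:*
   - *associative $G$-algebras with $A^U\simeq\mathbb C[\Gamma]$ as $T$-algebras;*
   - *affine spherical $G$-varieties with weight monoid $\Gamma$, equipped with an invariant Poisson bracket for which highest weight vectors commute.*

   *The algebras $A$ and $A^\flat$ have the same degree functions.*

The associative algebras in (3) are automatically domains, by the depth filtration.

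### 2.1. Removing the commutation factors

**Proposition 2.2.** *Let $A$ be an associative spherical algebra with $-1\notin q(\Xi\times\Xi)$. Then $q(\tau,\cdot)=1$ for every tail $\tau$.*

**Proof.** Let $\chi\in\Xi$ be orthogonal to $I$, and let $\theta$ be conjugation by $f_\chi$. It fixes $\mathcal O$ and the layers, so it is diagonalizable on $R$. It commutes with $\mathfrak b$. We show that it commutes with $\xi=e_{-\alpha}$ for every $\alpha\in S$. We have
$$\xi-\theta\xi\theta^{-1}=\operatorname{ad}\big(\xi(f_\chi)f_\chi^{-1}\big).\tag{5}$$

Suppose that $\alpha\in I$. Any $f_\lambda$ occurring in the expansion of $\mu(\xi)$ has $\lambda$ in the span of $I$. By (3), $q(\chi,\lambda)^2=1$, so $q(\chi,\lambda)=1$. Thus $\xi(f_\chi)=[\mu(\xi),f_\chi]=0$.

Suppose that $\alpha\notin I$. Choose $x\in\mathcal O$ of weight $-\alpha$ with $e_\alpha x=1$. Applying the simple root vectors shows that
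$$\xi(f_\lambda)=\langle\lambda,\alpha^\vee\rangle xf_\lambda+\delta(f_\lambda),$$
where $\delta$ is a derivation of $R_0$ of weight $-\alpha$. If $\delta=0$, then (5) vanishes. So assume that $\alpha\in\Xi$.

If $q(\alpha,\cdot)=1$, the right side of (5) is a multiple of $\operatorname{ad}f_{-\alpha}$, and it commutes with $\theta$. Since $\theta$ acts semisimply on derivations, it is zero.

If $q(\alpha,\cdot)\ne1$, the Leibniz rule in $R_0$ gives $\delta=c\operatorname{ad}f_{-\alpha}$ for a scalar $c$. The element $\xi(x)+x^2$ is central, $U$-invariant and of weight $-2\alpha$. It vanishes because $q(2\alpha,\cdot)\neq1$. Hence $\xi$ induces $\delta$ on $R_0[x]/(x)$. Choose $\lambda\in\Gamma$ with $q(\alpha,\lambda)\ne1$. A power of $\xi$ kills $f_\lambda$, but no power of $\operatorname{ad}f_{-\alpha}$ does. So $c=0$.

Thus $\theta$ acts on $A_\lambda$ by the scalar $q(\chi,\lambda)$, and $q(\chi,\tau)=1$ for every tail. By (3), every element of $2\Xi$ is the sum of such a $\chi$ and an integral combination of the $\gamma_j$. So $q(\cdot,\tau)^2=1$, and the hypothesis gives $q(\cdot,\tau)=1$. $\square$

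The algebra $A$ is therefore graded by the quotient of $\Xi$ by the radical of $q$. On this group, $q$ is the commutator of a $2$-cocycle. Twisting by the inverse cocycle proves Theorem 2.1(1).

**Remark 2.3.** Let $A$ be generated by $V=\mathbb Cx\oplus\mathbb Cy$, with the relations that all squares of elements of $V$ are central. This generic Clifford algebra is isomorphic to $\Lambda V\otimes\operatorname{Sym}(\operatorname{Sym}^2V)$ as a module, and it is a normal spherical $\operatorname{GL}(V)$-algebra. Its highest weight vectors $x$ and $xy-yx$ anticommute. The simple root $\alpha$ is a tail with $q(\alpha,\cdot)\ne1$. So $A$ is not a twist of an untwisted algebra.

### 2.2. The algebra $N$ has a canonical filtration

In the rest of the proof, $A$ is spherical and untwisted. We normalize the $f_\lambda$ so that $f_\lambda f_\nu=f_{\lambda+\nu}$, keeping $f_{\gamma_j}=\mu_j(e_{\gamma_j})$. By Proposition 1.4, $\Xi_Z$ is the common kernel of the $\gamma_j^\vee$.

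Put $\Xi^+=\Xi+\sum_j\mathbb Z\gamma_j/2$ and $s_j=f_{\gamma_j/2}$. Consider the Poisson algebra
$$\Pi^+=\mathbb C[\Xi^+]\otimes\mathbb C[p_1,\dots,p_r]\otimes\operatorname{Sym}\Big(\bigoplus_jV_j\Big).$$
Its bracket is defined as follows: $\{p_j,s_j\}=1$, the bracket on $V_j$ is $\omega_j$, the other brackets between these variables vanish, and $f_\lambda$ is central when $\lambda$ is orthogonal to all the $\gamma_j$. Thus $\Pi^+$ is a localization of the algebra of a symplectic vector space, over a Laurent polynomial ring. It also carries the Moyal product.

Let $\Pi$ be the subalgebra generated by $\mathbb C[\Xi]$, the $s_jp_j$ and the $s_jV_j$. It is stable under both products. By Proposition 1.4, the formulas
$$h_j=s_jp_j,\qquad\mu_j(\eta)=s_j\eta\quad(\eta\in V_j)$$
identify $R^{U_I}$ with $\Pi$. We use the Moyal product in the associative case, and the Poisson structure otherwise.

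By (2), the image under $\mu$ of a positive root vector is a quadratic form in the variables $s_j,p_j,\eta$. The image of an element of $\mathfrak t\cap\mathfrak l'$ is a quadratic form plus a constant. Recall that the Moyal commutator equals the Poisson bracket when one argument is a polynomial of degree at most two.

For a linear form $v$ on $\Xi$, define $\deg_v$ on $\Pi^+$ by
$$\deg_vf_\lambda=v(\lambda),\qquad\deg_vp_j=\deg_v\eta=v(\gamma_j)/2\quad(\eta\in V_j).$$
If $v(\gamma_j)\ge0$ for all $j$, this degree is compatible with both products and both brackets. We are especially interested in
$$d=\sum_j\gamma_j^\vee.$$
For $d$, the variables $s_j,p_j,\eta$ have degree one and the Poisson bracket has degree $-2$. The action of $\mathfrak b\cap\mathfrak l'$ preserves this grading.

**Lemma 2.4.** *Let $\alpha\in I\cap\Xi$ be different from all the $\gamma_j$. Then, for some $i$,*
$$2\alpha=\gamma_i-\sum_{k>i}m_k\gamma_k,\qquad m_k\in\mathbb N,\quad\sum_k m_k\le3,$$
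*and $\gamma_k$ is a root of $\mathfrak a_i$ whenever $m_k\ne0$. In particular, $d(\alpha)=1-\sum m_k\ge-2$.*

**Proof.** By (3), $2\alpha=\sum n_k\gamma_k$ with $n_k=\langle\alpha,\gamma_k^\vee\rangle$. Let $i$ be the first index with $n_i\ne0$. Then $\alpha$ is a simple root of $\mathfrak a_i$, and $n_i=1$.

For $k>i$, the root $\gamma_k$ is a positive root of $M_i$ which does not involve $\alpha$. So $n_k\le0$, and $n_k=0$ unless $\gamma_k$ is a root of $\mathfrak a_i$. Finally $\sum_k n_k\langle\gamma_k,\alpha^\vee\rangle=4$, and each term is at least $|n_k|$. $\square$

**Proposition 2.5.** *The form $d$ is a degree function of $N$. The associated graded algebra $\operatorname{gr}N$ is a multiplicity-free Poisson $L$-domain with localization $\Pi$. Its moment map $\bar\mu$ is the component of degree two of $\mu$.*

**Proof.** It suffices to show that $\mu(e_{-\alpha})$ has degree at most two for each $\alpha\in I$, since $\mathfrak l'$ then preserves the filtration.

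The simple root vectors send $\mu(e_{-\alpha})$ into $\mu(\mathfrak t\cap\mathfrak l')$. So its homogeneous components of degree greater than two are $U$-invariant, and hence multiples of $f_{-\alpha}$. By Lemma 2.4, $f_{-\alpha}$ has degree at most two when it exists. These components therefore vanish. $\square$

The layers of $\operatorname{gr}N$ are the same elements of $\Pi$ as those of $N$. So the next lemma applies to both algebras.

**Lemma 2.6.** *Let $v$ be a degree function of $N$. Then $v(\gamma_j)\ge0$ for all $j$, and the induced degree on $\Pi$ is $\deg_v$. Moreover, $v(\gamma_k)\le v(\gamma_i)$ if $k>i$ and $\gamma_k$ is a root of $\mathfrak a_i$.*

**Proof.** The space $\mu_j(\mathfrak a_j)$ is a simple $M_j$-module containing $f_{\gamma_j}$. All its nonzero elements therefore have degree $v(\gamma_j)$. The relation $[h_j,f_{\gamma_j}]=2f_{\gamma_j}$ gives $v(\gamma_j)\ge0$.

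Write $a\in R_j$ as $\sum_{k\le n}h_j^ka_k$, with $e_{\gamma_j}a_k=0$. Then $e_{\gamma_j}^na=n!(-2f_{\gamma_j})^na_n$, so $\deg(h_j^na_n)\le\deg a$. We subtract this term and repeat, and we argue in the same way with $V_j$. Thus the degree of $a$ is the largest degree of an ordered monomial occurring in it.

Ordered monomials and commutative monomials are related by a unitriangular change of basis which does not raise $\deg_v$. So the degree is $\deg_v$.

Finally, $\mu_i(e_{\gamma_k})$ has degree $v(\gamma_i)$, and by (2) it contains the monomial $s_k^2$. $\square$

**Proposition 2.7.** *The algebras $N$ and $\operatorname{gr}N$ have the same degree functions.*

**Proof.** Every tail of $\operatorname{gr}N$ is a tail of $N$, which gives one inclusion.

Conversely, let $v$ be a degree function of $\operatorname{gr}N$. By Lemma 2.6, $\deg_v$ defines an algebra filtration of $R^{U_I}$, stable under $\mathfrak b\cap\mathfrak l$. We must show that it is stable under $e_{-\alpha}$ for $\alpha\in I$.

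It is enough to test this on the generators $s_j,p_j,\eta$ of $\Pi^+$. On these, the derivation is the Poisson bracket with $\mu(e_{-\alpha})$. The bracket with $\bar\mu(e_{-\alpha})$ does not raise $\deg_v$ on $\Pi$, nor on $\Pi^+$ by the Leibniz rule. It remains to treat
$$b=\mu(e_{-\alpha})-\bar\mu(e_{-\alpha}).$$

If $\alpha$ is orthogonal to $\Xi$, it is a root of $\mathfrak m_{r+1}$, and $b=0$ by (2). Otherwise put $x=\{\bar\mu(e_{-\alpha}),f_\nu\}/f_\nu$, with $\nu\in\Gamma$ regular. This element is homogeneous of degree zero for $d$, and $\deg_vx\le0$.

The vector $e_\alpha$ sends $x$ to a nonzero constant and $b$ to a constant. The other simple root vectors kill both. Hence
$$b=c'x+cf_{-\alpha}$$
for scalars $c,c'$. Since $\deg_db<2$, we have $c=0$ unless $\alpha\in\Xi$ and $d(\alpha)>-2$.

The bracket with $x$ does not raise $\deg_v$. The bracket with $f_{-\alpha}$ is nonzero only on those $p_j$ with $\langle\alpha,\gamma_j^\vee\rangle\ne0$. For these $j$ we need
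$$v(\alpha)+v(\gamma_j)\ge0.$$
This is clear if $\alpha=\gamma_j$. Otherwise use Lemma 2.4, where now $\sum m_k\le2$. By Lemma 2.6,
$$\sum_k m_kv(\gamma_k)\le v(\gamma_i)+v(\gamma_j).$$
Hence $2v(\alpha)\ge-v(\gamma_j)$, which is enough. $\square$

### 2.3. A normal algebra is induced

**Proposition 2.8.** *Suppose that $A$ is normal and untwisted.*

1. *We have $N=A^{U_I}[f_\chi^{-1}]$ for some $\chi\in\Gamma\cap\Xi_Z$.*
2. *The variety $G/K$ is quasi-affine, and $\Omega$ is the nonvanishing locus of $f_\chi$.*
3. *Choose the base point of $G/K$ in $\Omega_0$. Then $\widehat A=\operatorname{Ind}_K^GE$ for a $K$-algebra $E$. This algebra has an $L'$-stable filtration with $\operatorname{gr}E=\mathbb C[\widetilde O]$, where $\widetilde O$ is a spherical finite cover of a nilpotent orbit of $L'$.*

**Proof.** Put $X=\operatorname{Spec}\operatorname{gr}(A^{U_I})$. Its algebra of highest weight vectors is $\mathbb C[\Gamma]$, so $X$ is a normal affine spherical $L$-variety [Gr]. Let $X^\circ$ be its open orbit.

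By (2) and (3), $\Pi$ is algebraic over the algebra generated by $\bar\mu(\mathfrak l')$ and $\mathbb C[\Xi_Z]$. So $X^\circ$ is a finite cover of $O\times\Omega_0$, for a coadjoint orbit $O$ of $L'$. This orbit is nilpotent, since $\operatorname{gr}N$ has no invariants of positive degree. The boundary of $O$ has codimension at least two. Therefore $\mathbb C[X^\circ]$ is integral over the algebra generated by $\bar\mu(\mathfrak l')$ and $\mathbb C[\Xi_Z]$.

Let $D$ be a prime divisor in $X\setminus X^\circ$, with valuation $w$. We claim that all Hamiltonian vector fields are tangent to $D$. Otherwise, for some $a\in\mathbb C[X]$, the derivation $\{a,\cdot\}$ increases the order of every pole along $D$. But $\{\bar\mu(x),a\}=x\cdot a$ is regular, and $\mathbb C[\Xi_Z]$ is central. So no element of $\bar\mu(\mathfrak l')$ or $\mathbb C[\Xi_Z]$ has a pole along $D$. By integrality, no element of $\mathbb C[X^\circ]$ has one. This is impossible on a normal affine variety.

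Thus $-w$ is a degree function, and $w(\gamma_j)\le0$ by Lemma 2.6. Choose a regular $\lambda\in\Gamma$ such that $f_\lambda$ vanishes on every such $D$. Put
$$\chi=2\lambda-\sum_j\langle\lambda,\gamma_j^\vee\rangle\gamma_j\in\Xi_Z.$$
The function $f_\chi$ is invertible on $X^\circ$ and vanishes on every $D$. By normality, $\chi\in\Gamma$ and
$$\mathbb C[X][f_\chi^{-1}]=\mathbb C[X^\circ]\supseteq\operatorname{gr}N.$$
This proves (1), and also that $\operatorname{gr}N=\mathbb C[X^\circ]$.

Let $\alpha\in S\setminus I$, and choose $x\in\mathcal O$ of weight $-\alpha$ with $e_\alpha x=1$. For some $\nu\in\Gamma$ we have $xf_\nu\in A$, so $f_\nu\in e_\alpha A$. Hence $\alpha$ is not orthogonal to $\Gamma$, and
$$\langle\chi,\alpha^\vee\rangle\ge2\langle\lambda,\alpha^\vee\rangle>0.$$
The functions $(e_{-\beta}f_\chi)/f_\chi$, for $\beta$ a root of $U_I$, are therefore coordinates along $U_I$. By (1), $\mathbb C[G/K][f_\chi^{-1}]$ also contains $\mathbb C[\Xi_Z]$. So this algebra equals $\mathbb C[\Omega]$, which proves (2).

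The $\mathbb C[G/K]$-algebra $\widehat A$ defines a $G$-linearized sheaf of algebras $\mathcal A$ on $G/K$. Its algebra of global sections is $\widehat A$, and
$$\mathcal A(\Omega)=\widehat A[f_\chi^{-1}]=\mathcal O\otimes N.$$
Thus $\widehat A=\operatorname{Ind}_K^GE$, where $E$ is the fibre of $N$ at the base point of $\Omega_0$.

The filtration by $d$ descends to $E$. We get $\operatorname{gr}E=\mathbb C[\widetilde O]$, where $\widetilde O$ is the fibre of $X^\circ\to\Omega_0$. The algebra $\operatorname{gr}E$ is multiplicity-free under $L'$, and it is a domain because $\Xi/\Xi_Z$ is torsion-free. So $\widetilde O$ is a connected spherical cover of $O$. $\square$

### 2.4. Comparison of the fibres

Let $\widetilde O$ be a connected finite cover of a nilpotent orbit of a semisimple Lie algebra $\mathfrak h$. Grade $C=\mathbb C[\widetilde O]$ so that the moment map has degree two. We use the following results.

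**(a)** ([BK]) The Lie algebra $C_2$ is semisimple, and the bracket on $C_1$ is a symplectic form. Every finite-dimensional Lie subalgebra of $C$ containing the image of $\mathfrak h$ lies in $C_0\oplus C_1\oplus C_2$.

**(b)** The variety $\operatorname{Spec}C$ is a conical symplectic singularity (see [Lo3]). Every Poisson derivation of $C$ is inner, since $H^1(\widetilde O,\mathbb C)=0$.

**(c)** ([Na]; [Lo2], Theorem 3.4 and §3.7) Let $Y$ be a conical symplectic singularity. The filtered Poisson deformations and the filtered quantizations of $\mathbb C[Y]$, taken with an identification of the associated graded algebra, are classified by the same parameter space. A reductive group of graded Poisson automorphisms of $\mathbb C[Y]$ acts on this space in the same way in both classifications.

Let $E$ be an algebra of either kind with a rational action of an algebraic group $K$. Call an $\mathbb N$-filtration of $E$ *adapted* if the bracket has degree $-2$ and the following holds for some connected semisimple subgroup $H\subseteq K$: the filtration is $H$-stable, and $\operatorname{gr}E$ is equivariantly the graded Poisson algebra of a spherical cover of a nilpotent $H$-orbit.

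**Lemma 2.9.** *There is at most one adapted filtration. In particular, it is $K$-stable.*

**Proof.** Let $\mathcal F$ be adapted. The leading terms of the derivations in $\operatorname{Lie}K$ span a finite-dimensional Lie algebra of Poisson derivations of $\operatorname{gr}E$. By (b) and (a), their Hamiltonians have degree at most two. So $K^\circ$ preserves $\mathcal F$.

By (b) and descending induction on degree, every derivation preserving $\mathcal F$ is the bracket with an element of $\mathcal F_2$. This element is unique up to a constant.

Let $\mathcal F'$ be a second adapted filtration. The elements inducing the action of $\mathfrak h$ lie in both $\mathcal F_2$ and $\mathcal F_2'$. Since $\operatorname{gr}_{\mathcal F}E$ is finite over $\operatorname{Sym}\mathfrak h$, we have $\mathcal F_n\subseteq\mathcal F'_{n+c}$ for a constant $c$.

Both filtrations are $H$-stable, and their associated graded algebras are domains. So both are given by additive functions on the weight monoid of $E$. We may therefore take $c=0$. By symmetry, $\mathcal F=\mathcal F'$. $\square$

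**Proposition 2.10.** *There is an equivalence $E\mapsto E^\flat$ between the groupoids of associative and of Poisson $K$-algebras admitting an adapted filtration. We have $\operatorname{gr}E^\flat=\operatorname{gr}E$, and $E^\flat\simeq E$ as $K$-modules.*

**Proof.** By (a), $E_{\le1}$ is a Heisenberg Lie algebra. It acts locally nilpotently on $E$. So there is a canonical decomposition of filtered algebras $E=W\otimes E'$, where $W$ is generated by $E_{\le1}$ and $E'$ is its centralizer.

The Heisenberg algebra defines both a Weyl algebra $W$ and a Poisson algebra $W^\flat$. Symmetrization identifies them as modules over their common group of filtered automorphisms.

Next, $\operatorname{gr}E'=\mathbb C[Y]$ for a conical symplectic singularity $Y$ without functions of degree one. By (b), $\mathbb C[Y]$ has no nonzero Poisson derivation of negative degree. Taking logarithms, we see that a filtered automorphism of $E'$ is determined by its action on $\mathbb C[Y]$.

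The group $\mathcal G$ of graded Poisson automorphisms of $\mathbb C[Y]$ has Lie algebra $\mathbb C[Y]_2$. This is an ideal of $C_2$, hence semisimple. So $\mathcal G$ is reductive. By (c), the two groupoids of filtered algebras with associated graded algebra isomorphic to $\mathbb C[Y]$ are both equivalent to the action groupoid of $\mathcal G$ on the parameter space. This defines $E'^\flat$, and we put $E^\flat=W^\flat\otimes E'^\flat$.

The filtered automorphism groups of $E'$ and $E'^\flat$ are thereby identified with the same closed subgroup of $\mathcal G$. So rational $K$-actions correspond. This subgroup contains $\mathcal G^\circ$, since elements of $\mathbb C[Y]_2$ lift to $E'_{\le2}$. It is therefore reductive, and $E'\simeq\mathbb C[Y]\simeq E'^\flat$ as modules over it. $\square$

Let $A$ be normal and untwisted. We also write $\flat$ for the inverse equivalence, so that $A$ may be of either kind. Let $\mathcal A^\flat$ be the $G$-linearized sheaf with fibre $E^\flat$, and put $\widehat A^\flat=\operatorname{Ind}_K^GE^\flat$. Then
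$$\mathcal A^\flat(\Omega)=\mathcal O\otimes N^\flat,\qquad N^\flat=\operatorname{Ind}_{L\cap K}^LE^\flat.$$

Since $L\cap K$ contains $L'$, it is reductive, and so $\operatorname{gr}N^\flat=\operatorname{gr}N$. Thus $N^\flat$ is a spherical $L$-algebra. Its highest weight vectors commute, because brackets lower the degree $d$. Hence $\widehat A^\flat$ is an untwisted multiplicity-free domain, isomorphic to $\widehat A$ as a $G$-module.

The centre of its localization is $\mathbb C[\Omega]$, since this holds for the associated graded algebra $\mathcal O\otimes\Pi$. So §1.3 attaches the same space $G/K$ to $\widehat A^\flat$ and to $A$.

**Proposition 2.11.** *The algebras $\widehat A$ and $\widehat A^\flat$ have the same degree functions.*

**Proof.** We claim that $v$ is a degree function of $\widehat A$ if and only if:

- (i) $v$ is a degree function of $N$;
- (ii) the resulting filtration $\mathcal O\otimes N_{\le c}$ of $\mathcal A(\Omega)$ is $\mathfrak g$-stable.

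If (i) and (ii) hold, the filtration restricts to a $G$-stable filtration of $\widehat A$ in which $f_\lambda$ has degree $v(\lambda)$. So $v$ is a degree function.

Conversely, let $v$ be a degree function, and extend the degree to $Q$. Its restriction to $N$ gives (i). The map $g\mapsto\deg(g\sigma/\sigma)$ is a homomorphism $G\to\mathbb Q$. It vanishes on $B$ and on $G'$, hence everywhere. So the elements of $\mathcal O$ have degree at most zero.

Let $a=\sum\phi_i\otimes n_i$, with the $\phi_i\in\mathcal O$ linearly independent. Each $n_i$ is obtained from $a$ by applying a differential operator on $U_I$, that is, an element of $\mathcal O\cdot U(\mathfrak u_I)$. Therefore $\deg a=\max_i\deg n_i$, which gives (ii).

The claim holds equally for $\widehat A^\flat$. Condition (i) is the same for $N$ and $N^\flat$, by Proposition 2.7. Condition (ii) depends only on the $G$-linearized sheaf of modules $\mathcal A$, which is isomorphic to $\mathcal A^\flat$ by Proposition 2.10. $\square$

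### 2.5. Determination of $A$ inside $\widehat A$

Let $A$ be normal and untwisted, and let $\widehat\Gamma$ be the weight monoid of $\widehat A$.

**Proposition 2.12.** *Let $v:\Xi\to\mathbb Z$ be a primitive linear form which is nonnegative on $\Gamma$ and defines a facet of its cone. If $v$ takes a negative value on $\widehat\Gamma$, then $-v$ is a degree function.*

**Proof.** The form $v$ is not a positive multiple of the restriction of a simple coroot. So $F=\Gamma\cap\ker v$ contains a regular weight. By saturation, $\Gamma+\mathbb ZF=\{\lambda\in\Xi:v(\lambda)\ge0\}$. Choose $t=f_\kappa$ with $v(\kappa)=1$. The algebra $A_F$ of Lemma 1.2 is $\mathfrak g$-stable, and $R=A_F[t^{-1}]$.

By Proposition 2.8(1), $\widehat\Gamma\subseteq\Gamma+\Xi_Z$. So $v$ does not vanish on $\Xi_Z$. Hence, for some $k>0$, the element $t^k$ is the product of a central element $z$ and a unit of $A_F$.

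In the associative case, conjugation by $t^k$ preserves $A_F$. So does conjugation by $t$, by unipotence. In the Poisson case, the Leibniz rule gives $[t,A_F]\subseteq tA_F$. In both cases $tA_F$ is an ideal for product and bracket, and $A_F/tA_F$ is a domain by Lemma 1.2(1).

The $t$-adic order $w$ is therefore a valuation on $R$. It satisfies $w(f_\lambda)=v(\lambda)$ and $w([a,b])\ge w(a)+w(b)$.

Suppose that $w(\xi z)<w(z)$ for some $\xi\in\mathfrak g$. Let $a\in R$ with $w(a)=-n<0$. Writing $a^k=z^{-n}a_0$ with $a_0\in A_F$, we find $w(\xi(a^k))<w(a^k)$. Hence $w(\xi a)<w(a)$. Iterating shows that $a$ is not $G$-finite. This contradicts the hypothesis on $\widehat\Gamma$.

So $\mathfrak g$ preserves $zA_F=t^kA_F$. For $\xi\in\mathfrak g$ we get
$$0\equiv\xi^k(t^k)\equiv k!\,\xi(t)^k\pmod{tA_F},$$
and thus $\xi(t)\in tA_F$. The $t$-adic filtration is therefore $\mathfrak g$-stable, and $-v$ is a degree function. $\square$

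### 2.6. Conclusion

Let $v_1,\dots,v_n$ be the forms to which Proposition 2.12 applies. Since $\Gamma$ is saturated,
$$\Gamma=\{\lambda\in\widehat\Gamma: v_i(\lambda)\ge0\text{ for all }i\}.$$
Together with Proposition 2.8, this proves Theorem 2.1(2).

By Proposition 2.11, the $-v_i$ are degree functions of $\widehat A^\flat$. Hence
$$A^\flat=\bigoplus_{\lambda\in\Gamma}\widehat A^\flat_\lambda$$
is closed under product and bracket. It is a normal untwisted spherical algebra of the other kind, with monoid $\Gamma$.

The algebra $A^\flat$ has the same skew field of fractions as $\widehat A^\flat$. Also $(A^\flat)^{U_I}[f_\chi^{-1}]=N^\flat$, since both sides have the same weights. So Proposition 2.8 attaches the pair $(K,E^\flat)$ to $A^\flat$.

The pair $(K,E)$ is determined by $A$ up to conjugation and isomorphism, and its filtration is intrinsic by Lemma 2.9. The two constructions are thus well defined on isomorphism classes and inverse to each other. This proves Theorem 2.1. $\square$

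We end by returning to the cones of primitive vectors of [Ja1] and [Ja2].

**Corollary 2.13.** *Let $\lambda\neq0$ be a dominant weight. The module $\bigoplus_{m\ge0}V(m\lambda)$ carries an equivariant associative noncommutative product without zero divisors if and only if one of the following holds.*

1. *The weight $\lambda$ is the highest root of a simple ideal of $\mathfrak g$. The algebras are then the filtered quantizations of the closure of its minimal nilpotent orbit.*
2. *The weight $2\lambda$ is the highest root of a simple ideal $\mathfrak{sp}_{2n}$, $n\ge1$. The algebra is then the $n$-th Weyl algebra.*

**Proof.** Such an algebra is normal and untwisted. Since it is noncommutative, $r=1$ and $\Xi_Z=0$. By Proposition 2.8, $K=G$, $I=S$ and $A=E$.

The root $\gamma_1$ is then a highest root lying in $\mathbb Z\lambda$. So $\lambda$ is $\gamma_1$ or $\gamma_1/2$, and the second case occurs only in type $C_n$. The cover $\widetilde O$ is accordingly the minimal orbit or $\mathbb C^{2n}\setminus\{0\}$. Existence follows from (c). $\square$

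Outside type $A$, the first case gives only the quotient by the Joseph ideal [Jo1].

**Remark 2.14.** The tails of a commutative spherical algebra generate a simplicial cone [Br]. This fails for associative laws. Take $A=U(V\oplus\Lambda^2V)$ with $\dim V=4$. The products $A_{\omega_1}A_{\omega_1}$, $A_{\omega_3}A_{\omega_3}$, $A_{\omega_1}A_{\omega_2}$ and $A_{\omega_2}A_{\omega_3}$, where the $\omega_i$ are now the fundamental weights, give the tails
$$\alpha_1,\qquad\alpha_3,\qquad\alpha_1+\alpha_2,\qquad\alpha_2+\alpha_3.$$
The filtration by degree in $V$ shows that every tail $\sum a_i\alpha_i$ satisfies $a_2\le a_1+a_3$. The cone of tails is therefore three-dimensional, with four extremal rays.
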